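# A short proof of the solar/red dwarf dichotomy for basic uniCremer polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blokh and Oversteegen proved that the Julia set of a basic uniCremer polynomial is of one of two types. Either all impressions contain the Cremer point, or every angle with dense orbit has a one-point impression that meets no other impression. We prove their theorem, in full and in every degree, from textbook facts. The main tools are a pigeonhole choice of inverse branches and the argument principle.

## 1. Introduction

Let $P$ be a polynomial of degree $d\ge 2$ with connected Julia set $J$ and filled Julia set $K$. Put $\Omega=\mathbb C\setminus K$, $\mathbb T=\mathbb R/\mathbb Z$ and $\sigma(t)=dt$. Let $\Psi:\{|\zeta|>1\}\to\Omega$ be a conformal isomorphism with $P(\Psi(\zeta))=\Psi(\zeta^d)$, and write $\Psi(r,t)=\Psi(re^{2\pi it})$.

The *ray* of angle $t$ is $R_t=\{\Psi(r,t):r>1\}$. The *impression* $I(t)$ is the set of limits of sequences $\Psi(r_k,t_k)$ with $r_k\to1$ and $t_k\to t$. It is *degenerate* if it is a point. The angle $t$ is *K-separate* if $I(t)$ meets no other impression. The set $J$ is *connected im kleinen* at $x$ if $x$ has arbitrarily small connected neighbourhoods in $J$, not necessarily open.

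The polynomial is *basic uniCremer* if it has a Cremer periodic point $p$, and no repelling or parabolic periodic point is the landing point of two rays.

**Theorem** (Blokh–Oversteegen [3]). *For a basic uniCremer polynomial the following are equivalent.*

1. *Some impression does not contain $p$.*
2. *Some impression is degenerate.*
3. *The set $Y$ of K-separate angles with degenerate impressions contains all angles with dense orbits and a dense set of periodic angles, and $J$ is connected im kleinen at the landing point of $R_t$ for every $t\in Y$.*
4. *$J$ is connected im kleinen at some point.*

Such Julia sets are called *solar*, and the others *red dwarf*.

### Previous proofs

The quadratic case was proved in [2], and solar examples were constructed in [1]. The only proof in arbitrary degree that I know is that of [3]. It builds Thurston laminations from wandering continua and uses:

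- a fixed point theorem for non-invariant plane continua [4];
- Kiwi's bound on wandering polygons [9];
- Pérez-Marco's hedgehogs [13] and Mañé's theorem [11];
- Heath's theorem on tree-like continua [8];
- the Childers–Mayer–Rogers theorem on indecomposable Julia sets [5], later reproved and extended by Gomes [7];
- several lemmas of [2].

### What is new

The proof below uses none of these results, and no laminations. It shows that each of (1)–(4) is equivalent to

> **(0)** *Some two impressions are disjoint.*

Three short arguments do the work.

- An interlacing argument shows that the impressions through any given point cover a nowhere dense subset of $J$ (§5, Step 1). This replaces the theory of indecomposable continua.
- A disc without critical values has $d$ preimages, while there are at most $d-1$ critical values. So it can be pulled back univalently forever. This produces degenerate impressions without a fixed point theorem (§5, Step 2).
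- A winding number computation (§4) then shows that a point with dense orbit lies in only one impression. This replaces the laminations and wandering continua.

Several ideas are borrowed. From [3] I take the sets $A(z)$ and $B(z)$ below, the role of critical values in the red dwarf case, the principle that a cut cannot be mapped to its side away from $p$, and the final pullback away from the postcritical set. Counting fixed points between rays goes back to Goldberg and Milnor [6]. The pigeonhole argument is a rudimentary form of the count of univalent branches in [10]. The interlacing argument is in the spirit of Torhorst's theorem, for which see [15].

## 2. Preliminaries

Besides elementary complex analysis and Baire's theorem, we use the following standard facts. See [12] for (S1)–(S3) and [14, Ch. 2] for (S4).

- **(S1)** $J=\partial\Omega$ is completely invariant and has no isolated points. Periodic points are dense in $J$. Every nonempty open subset of $J$ is mapped onto $J$ by some iterate. All critical points lie in $K$.
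- **(S2)** Every periodic ray lands at a repelling or parabolic periodic point.
- **(S3)** (Fatou, Sullivan) If $K$ has interior in $\mathbb C$, then $P$ has an attracting, parabolic or Siegel cycle.
- **(S4)** (Koebe, Lindelöf) If a path in $\Omega$ converges to $z\in J$, then its $\Psi$-preimage converges to a point $e^{2\pi it}$, and $R_t$ lands at $z$.
- **(S5)** Two subcontinua of a closed disc that join interlaced pairs of boundary points must meet.

From now on $P$ is basic uniCremer. Continua may be points, but arcs of $\mathbb T$ are nondegenerate. For subsets of $J$, the words *open*, *interior* and *dense* refer to $J$. We write $\Delta_r$ for the closed Jordan domain bounded by the equipotential $\Psi(r,\mathbb T)$, and $\Lambda$ for the closure of the union of the orbits of the critical values.

**Lemma 1.** *The point $p$ is fixed. For every $n\ge1$ the roots of $P^n(z)=z$ are simple: they are $p$ and the $d^n-1$ distinct landing points of the rays fixed by $P^n$. Moreover, $K=J$.*

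*Proof.* Suppose $P^n(p)=p$. The $d^n-1$ rays fixed by $P^n$ land at repelling or parabolic fixed points of $P^n$, which are distinct by hypothesis. Together with $p$ these are $d^n$ distinct roots, so they are all the roots and all are simple. Only $p$ among them is a Cremer point. Hence $P(p)=p$, and the count applies to every $n$.

It follows that there are no attracting or Siegel cycles. A parabolic cycle would give a multiple root for some $n$. So $K=J$ by (S3). ∎

For $U\subset\mathbb T$, $z\in J$ and $X\subset J$, put
$$I(U)=\bigcup_{t\in U}I(t),\qquad A(z)=\{t:z\in I(t)\},\qquad B(z)=I(A(z)),$$
$$\Theta(X)=\{t:R_t\text{ lands at a point of }X\}.$$
These sets have four elementary properties.

**(I1)** The set $\{(t,z):z\in I(t)\}\subset\mathbb T\times J$ is compact and projects onto both factors. Hence $I(t)$, $A(z)$ and $B(z)$ are nonempty, compact and *upper semicontinuous*: being contained in a given open set is an open condition on $t$ or $z$.

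**(I2)** If $U$ is a point or a closed arc, then $I(U)$ is a continuum. Indeed, it is the nested intersection of the closures of the connected sets $\{\Psi(r,t):1<r<1+\varepsilon,\ \operatorname{dist}(t,U)<\varepsilon\}$. Hence $B(z)$ is a continuum containing $z$. Also,
$$w\in B(z)\iff A(w)\cap A(z)\neq\emptyset\iff z\in B(w).$$

**(I3)** We have $P(I(t))=I(\sigma t)$ and $P^{-1}(I(t))=I(\sigma^{-1}t)$. In particular $P(B(z))\subset B(P(z))$. If $c$ is a critical point, then $A(c)$ has at least two elements.

Indeed, $P(I(t))\subset I(\sigma t)$ by continuity. Conversely, let $\Psi(r_k,t_k)\to w$, where $r_k\to1$ and $t_k\to t$ in $\mathbb R$. Along a subsequence, the $d$ preimages $\Psi(r_k^{1/d},(t_k+j)/d)$ converge to points $w_j\in I((t+j)/d)$. By continuity of roots, $w_1,\dots,w_d$ are all the roots of $P(z)=w$, repeated according to multiplicity. This gives all the assertions.

**(I4)** If $U$ is a closed arc, then $I(U)$ has nonempty interior.

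Indeed, $P^n(I(U))=J$ for some $n$. Take an open disc $D$ that meets $J$ and contains no critical value of $P^n$. As $g$ runs over the branches of $P^{-n}$ on $D$, the finitely many relatively closed sets $g^{-1}(I(U))$ cover $J\cap D$. One of them has interior, and $g$ maps this interior onto an open subset of $J$.

**Lemma 2.** *Let $X\subset J$ be a continuum.*

*(a) Suppose that $X$ contains the limit sets in $J$ of two distinct rays $R_a,R_b$. Then a connected set $X'\subset J\setminus X$ cannot meet both $I((a,b))$ and $I((b,a))$.*

*(b) If $z$ is an interior point of $X$, then $A(z)\subset\overline{\Theta(X)}$.*

*Proof.* Let $S(a,b)$ be the sector formed by the rays with angles in $(a,b)$.

(a) Otherwise $S(a,b)\cup X'\cup S(b,a)$ is a connected subset of the open set $\mathbb C\setminus(R_a\cup X\cup R_b)$. So some path in this open set joins the two sectors. Choose $\Delta_r$ containing the path, and extend both ends along rays to $\partial\Delta_r$. The extended path and the continuum $\Delta_r\cap(R_a\cup X\cup R_b)$ contradict (S5).

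(b) Let $(a,b)$ be an arbitrarily short arc with periodic endpoints around an angle of $A(z)$. We show that $[a,b]$ meets $\Theta(X)$. This is clear if $R_a$ or $R_b$ lands at $z$. Otherwise, take a disc $D$ centred at $z$ that misses both rays and satisfies $D\cap J\subset X$. It contains a point of $S(a,b)$. Move from that point straight towards $z$ until $J$ is first reached. Before its endpoint, this path stays in $S(a,b)$. By (S4) the endpoint, which lies in $X$, is the landing point of a ray with angle in $[a,b]$. ∎

**Lemma 3.** *(a) If a continuum $X\subset J$ misses a finite set $F$, then some simply connected domain contains $X$ and misses $F$.*

*(b) Let $g_k$ be branches of $P^{-n_k}$ on a domain $D$, with $n_k\to\infty$. Then $\operatorname{diam}g_k(L)\to0$ for every compact $L\subset D$.*

*Proof.* (a) The set $\mathbb C\setminus X$ lies between $\Omega$ and $\overline\Omega=\mathbb C$, so it is connected. Join the points of $F$ to $\infty$ by arcs in it. The complementary component of these arcs that contains $X$ is the required domain.

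(b) If $L\subset\Delta_r$, then $g_k(L)\subset\Delta_{r_k}$ with $r_k=r^{1/d^{n_k}}\to1$. So the family $(g_k)$ is normal, and its limit functions take values in $K$. They are constant, because $K=J$ has no interior in $\mathbb C$. ∎

## 3. If (0) fails, then (1)–(4) fail

First, *$\Lambda$ contains $p$ and at least one other point.* If $p\notin\Lambda$, the branches $g_n$ of $P^{-n}$ fixing $p$ exist on a common disc and satisfy $|g_n'(p)|=1$, contrary to Lemma 3(b). If $p$ were the only critical value, it would have just $d-(d-1)=1$ preimage. That preimage would be $p$ itself, so $p$ would be critical, which it is not.

Now suppose that any two impressions meet.

*Every impression contains $\Lambda$.* Suppose that $I(t)$ misses a critical value $v$. By Lemma 3(a), take a simply connected domain $D\supset I(t)$ with $v\notin D$. If $P^{-1}(D)$ were connected, it would contain all $d-1$ critical points, counted with multiplicity, by the Riemann–Hurwitz formula. So it has at least two components. Each maps onto $D$, hence meets $I(\sigma^{-1}t)$, and hence contains an impression. This gives two disjoint impressions, a contradiction. Thus the closed, forward invariant set $\bigcap_t I(t)$ contains all critical values, and therefore contains $\Lambda$.

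So (1) and (2) fail, and with them (3).

*Every continuum $X\subset J$ with nonempty interior contains $\Lambda$.* By (S1) and Lemma 1, two distinct periodic rays land in $X$. A point $w\in\Lambda$ lies in every impression, so Lemma 2(a) with $X'=\{w\}$ forces $w\in X$.

Taking closures, we see that every connected subset of $J$ with nonempty interior has diameter at least $\operatorname{diam}\Lambda>0$. So (4) fails.

## 4. A winding number

**Lemma 4.** *Let $\alpha\ne\beta$ be angles whose impressions meet, and put $X=I(\alpha)\cup I(\beta)$. Call $n\ge1$ **free** if $P^n(X)\cap X=\emptyset$. Then the angles $\sigma^n\beta$, for all free $n$, lie in the same component of $\mathbb T\setminus\{\alpha,\beta\}$.*

*Proof.* Choose representatives with $\alpha<\beta<\alpha+1$. Put
$$\Delta=\Delta_2,\qquad u=\Psi(2,\alpha),\qquad Z=\Delta\cap(R_\alpha\cup X\cup R_\beta).$$
The set $Z$ is compact. Let $E$ be the path $\Psi(2,t)$, $\alpha\le t\le\beta$. Let $\Gamma$ be a path that descends $R_\beta$ from $\Psi(2,\beta)$, passes to $R_\alpha$ within the $\varepsilon$-neighbourhood of the continuum $X$, and ascends $R_\alpha$ to $u$. Let $\gamma$ be the loop consisting of $E$ followed by $\Gamma$. It need not be simple.

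We claim that for each free $n$, once $\varepsilon$ is small enough, the winding number of $\gamma$ about $p$ is
$$\operatorname{ind}(\gamma,p)=\begin{cases}1&\text{if }\sigma^n\beta\in(\alpha,\beta),\\ 0&\text{if }\sigma^n\beta\in(\beta,\alpha).\end{cases}\tag{$*$}$$
One loop serves for any two free values of $n$, so this proves the lemma.

Put $Q=P^n$ and $N=d^n$. Since $n$ is free, neither $\sigma^n\alpha$ nor $\sigma^n\beta$ belongs to $\{\alpha,\beta\}$. Hence $Q(Z)\cap Z=\emptyset$. For small $\varepsilon$ we therefore have
$$\Gamma\subset\Delta,\qquad Q(\Gamma)\cap\Gamma=\emptyset,\qquad Q(E)\cap\Delta=\emptyset.$$

Parametrize $\gamma$ by the boundary of a closed half-disc $H$, with $\Gamma$ on the diameter and $E$ on the semicircle. Extend the parametrization to a continuous map $h:H\to\Delta$, and let $\xi_0$ be the corner with $h(\xi_0)=u$. The homotopy
$$Q(h(\xi))-h\big((1-s)\xi+s\xi_0\big),\qquad \xi\in\partial H,\quad 0\le s\le1,$$
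never vanishes. On the diameter its two terms lie in $Q(\Gamma)$ and $\Gamma$, and on the semicircle they lie in $Q(E)$ and $\Delta$. So $Q(z)-z$ and $Q(z)-u$ wind equally along $\gamma$. By the argument principle,
$$\sum_{Q(z)=z}\operatorname{ind}(\gamma,z)=\sum_{Q(z)=u}\operatorname{ind}(\gamma,z).$$

By Lemma 1, the roots on the left are $p$ and the landing points of the rays $R_t$ with $\sigma^nt=t$. The roots on the right are the points $\Psi(2^{1/N},t)$ with $\sigma^nt=\alpha$. All these roots are simple.

Each root other than $p$ is joined to $\infty$ along its ray $R_t$. This path misses $Z$, because $t\notin\{\alpha,\beta\}$ and $X$ contains no fixed point of $Q$. So it misses $\Gamma$ when $\varepsilon$ is small. It crosses $E$ once, transversally, if $t\in(\alpha,\beta)$, and misses $E$ otherwise. The index of the root is accordingly $1$ or $0$. Therefore
$$\begin{aligned}
\operatorname{ind}(\gamma,p)&=\#\{t\in(\alpha,\beta):Nt-\alpha\in\mathbb Z\}-\#\{t\in(\alpha,\beta):Nt-t\in\mathbb Z\}\\
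&=\#\big(\mathbb Z\cap(N\alpha-\alpha,\,N\beta-\alpha)\big)-\#\big(\mathbb Z\cap(N\alpha-\alpha,\,N\beta-\beta)\big)\\
&=\#\{k\in\mathbb Z:\alpha<N\beta-k\le\beta\}.
\end{aligned}$$
This is $(*)$. ∎

## 5. If (0) holds, then (1)–(4) hold

Assume that two impressions are disjoint. One of them misses $p$, so (1) holds. Since (3) implies (2) and (4), it remains to prove (3).

### Step 1. Every set $B(w)$ is nowhere dense.

The interior of any arc is mapped onto $\mathbb T$ by an iterate of $\sigma$. By (I3) it contains two angles with disjoint impressions. By (I1) it then contains two closed arcs with disjoint $I$-images. Repeating this inside these arcs gives any finite number of closed arcs with pairwise disjoint $I$-images.

By (0), $A(w)\ne\mathbb T$. Let $U=(t_1,t_2)$ be a component of $\mathbb T\setminus A(w)$; its endpoints may coincide. Choose five closed arcs $U_i\subset U$ such that the continua $C_i=I(U_i)$ are pairwise disjoint. None of them contains $w$. The sets $\Theta_i=\Theta(C_i)$ are pairwise disjoint, and each meets $U$ because $U_i$ contains periodic angles. Now observe:

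- Each $\Theta_i$ lies in $\overline U$. Otherwise two of its angles would separate $t_1$ from $t_2$. Since $t_1,t_2\in A(w)$, this contradicts Lemma 2(a) with $X=C_i$ and $X'=\{w\}$.
- At most two of the $\Theta_i$ contain an endpoint of $U$.
- At most one $\Theta_i$ accumulates at $t_1$ from the right. Two such sets would contain interlaced pairs of angles, contrary to Lemma 2(a) with $X=C_i$ and $X'=C_j$. Likewise, at most one accumulates at $t_2$ from the left.

Hence $\overline{\Theta_i}\subset U$ for some $i$. By (I4), $C_i$ has an interior point $z$, and $A(z)\subset U$ by Lemma 2(b). Thus $A(z)\cap A(w)=\emptyset$, that is, $z\notin B(w)$.

We have shown that $B(w)\ne J$ for every $w\in J$. If $B(w)$ had interior, then for some $n$ we would have $B(P^n(w))\supset P^n(B(w))=J$, a contradiction.

### Step 2. The set $G=\{z\in J:B(z)=\{z\}\}$ is dense.

By Step 1, choose $z_0\in J$ lying outside $B(v)$ for every critical value $v$. By (I2), the continuum $B(z_0)$ contains no critical value. By Lemma 3(a), it lies in a simply connected domain $D_0$ without critical values.

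The set $P^{-1}(D_0)$ has $d$ components, each mapped conformally onto $D_0$. There are at most $d-1$ critical values, so some component $D_1$ contains none. Repeating this gives domains $D_n$ and branches $g_n:D_0\to D_n$ of $P^{-n}$.

Put $z_n=g_n(z_0)$. By (I3) and connectedness, $B(z_n)\subset g_n(B(z_0))$. Hence $\operatorname{diam}B(z_n)\to0$ by Lemma 3(b).

Let $O\subset J$ be nonempty and open. Choose $m$ with $P^m(O)=J$, and points $y_n\in O$ with $P^m(y_n)=z_n$. Then $P^m(B(y_n))\subset B(z_n)$. So any Hausdorff limit of a subsequence of the $B(y_n)$ is a continuum on which $P^m$ is constant, and is therefore a point. Thus $\operatorname{diam}B(y_n)\to0$.

Consequently the sets $\{y\in J:\operatorname{diam}B(y)<1/k\}$ are dense. They are open by (I1), so their intersection $G$ is dense by Baire's theorem.

### Step 3. If $x$ has a dense orbit in $J$, then $A(x)$ is a single angle.

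Suppose that $\alpha,\beta\in A(x)$ are distinct, and put $X=I(\alpha)\cup I(\beta)\subset B(x)$. Let $V$ be either component of $\mathbb T\setminus\{\alpha,\beta\}$.

By (I4) and Steps 1 and 2, there is a point $z\in (G\cap I(V))\setminus B(x)$. Then $B(z)=\{z\}$ misses $X$, and $A(z)\subset V$ by Lemma 2(a). Choose $n\ge1$ with $y=P^n(x)$ so close to $z$ that, by (I1),
$$B(y)\cap X=\emptyset\qquad\text{and}\qquad A(y)\subset V.$$
Since $P^n(X)\subset B(y)$ and $\sigma^n\beta\in A(y)$, the integer $n$ is free and $\sigma^n\beta\in V$. This is possible for both choices of $V$, contrary to Lemma 4.

### Step 4. Proof of (3).

By (I3) and Step 3, no critical point has a dense orbit. So $\Lambda$ is a finite union of closed, forward invariant, proper subsets of $J$. By (S1) it is nowhere dense.

Choose $z\in G\setminus\Lambda$ and a disc $D$ centred at $z$ that misses $\Lambda$. All branches of all $P^{-n}$ are defined on $D$. Let $D'$ be the concentric open disc of half the radius, and put
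$$O=\{y\in J:B(y)\subset D'\},\qquad W=\{t\in\mathbb T:I(t)\subset O\}.$$
Both sets are open by (I1), and $W\supset A(z)$ is nonempty.

Suppose that $\sigma^nt\in W$ for infinitely many $n$, and let $x\in I(t)$. For these $n$ we have $P^n(B(x))\subset B(P^n(x))\subset D'$. Since $B(x)$ is connected, it lies in the image of $D'$ under a single branch of $P^{-n}$. Lemma 3(b) gives $B(x)=\{x\}$. So $I(t)=\{x\}$, and every ray with angle in $A(x)$ lands at $x$. We apply this in two cases.

*Periodic angles.* Let $t$ be a periodic angle whose orbit meets $W$. Such angles are dense, because $\bigcup_n\sigma^{-n}(W)$ is open and dense. By (S2) and the basic uniCremer hypothesis, only one ray lands at $x$. Hence $A(x)=\{t\}$ and $t\in Y$.

*Angles with dense orbits.* Such an angle $t$ visits $W$ infinitely often. Given $y\in G$, take $s\in A(y)$, so that $I(s)=\{y\}$, and choose $n_k$ with $\sigma^{n_k}t\to s$. Then $P^{n_k}(x)\to y$ by (I1). Since $G$ is dense, $x$ has a dense orbit. By Step 3, $A(x)=\{t\}$, so $t\in Y$.

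Finally, let $t\in Y$ and $I(t)=\{x\}$, so that $A(x)=\{t\}$. Let $U$ be a closed arc with $t$ in its interior. The continuum $I(U)$ contains $\{y\in J:A(y)\subset\operatorname{int}U\}$, which is an open neighbourhood of $x$. By (I1), $I(U)$ shrinks to $x$ as $U$ shrinks to $t$. So $J$ is connected im kleinen at $x$.

This proves (3), and together with §3 it proves the Theorem. ∎
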